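# A Short Proof of Strong Normalization for the Calculus of Algebraic Constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof that the Calculus of Constructions, extended with rewrite rules on objects and predicates under Blanqui's conditions, preserves typing and is strongly normalizing. Predicates receive a *partial* interpretation, given by a least fixpoint that needs no termination argument. Two of the original conditions need repair, as counterexamples show, and parts of a third are superfluous. On one point, the domains of abstractions occurring in constructor types, we assume more than the original statement, though less than its author's later presentation.

## 1 Introduction

Which rewrite rules can be added to the conversion of the Calculus of Constructions without losing termination? Blanqui's thesis [B01] answers with five conditions, (A0) to (A4). The hard part of its proof is the interpretation of the predicates defined by rewriting, and this is the part we replace.

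### 1.1 Previous works

The proof in [B01] uses Girard's reducibility candidates [GLT89] in the Kripke form of Coquand and Gallier [CG90]. The simplest proof we know, [B05a], uses untyped candidates in the manner of Geuvers [G94] and keeps the same architecture. Defined predicate symbols are interpreted by three separate constructions. The third is a recursion whose well-foundedness rests on the correctness of the computable closure, itself a statement about the interpretation being defined.

Blanqui, Genestier and Hermant [BGH19] interpret the types of the λΠ-calculus modulo rewriting by a least fixpoint of partial functions. This is the closest source of our method, but their calculus has no polymorphism. Proving a partial interpretation total afterwards goes back to Streicher [S91].

We also borrow:

- the description of a candidate by its non-neutral terms, studied by Riba [R07];
- the interpretation of inductive types and the treatment of accessibility [M87, B01];
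- the cap-and-aliens argument [BG91, JO97, B01];
- Klop's counterexample to confluence [K80] (see also [CH91]).

### 1.2 Contributions

The proof rests on three observations.

- A predicate convertible to one with a primitive head can be given the greatest value outright. Primitive systems then need no construction.
- All other defined predicate symbols can be interpreted by one least fixpoint of partial functions. No ordering and no positivity are involved.
- Where the interpretation is defined, it is invariant under reduction, by a short induction on terms that does not involve the computable closure.

A single induction on derivations then shows that well-typed terms are both defined and computable. Remark 7 states exactly how our hypotheses differ from those of [B01], including the one case we do not cover.

### 1.3 Outline

Section 2 recalls the calculus, Section 3 states the theorem, and Section 4 proves it.

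## 2 Preliminaries

Terms are given by
$$t::= s\mid x\mid f(\vec t)\mid (x:t)t\mid [x:t]t\mid t\,t,\qquad s\in\{\star,\Box\}.$$
We write $U\Rightarrow V$ for a non-dependent product and $\rhd$ for the strict superterm relation. Variables and symbols have a sort. A symbol $f$ of arity $n$ has a closed type $\tau_f=(\vec x:\vec T)U$ with $|\vec x|=n$. We call $U$ its *output* and put $\Gamma_f=\vec x:\vec T$.

A term is *algebraic* if it is built from symbols and variables. A *rule* is a pair $l\to r$ with $l=f(\vec l)$ algebraic and $FV(r)\subseteq FV(l)$. The symbol $f$ is then *defined*, and the other symbols are *constant*. The relation $\to$ is the union of $\beta$-reduction and rewriting. We assume throughout that it is confluent, so convertibility $\equiv$ is joinability.

The typing rules are the following, where $x$ is fresh and of sort $s$ in (var) and (weak).

| Rule | Premises | Conclusion |
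|---|---|---|
| (ax) | | $\vdash\star:\Box$ |
| (var) | $\Gamma\vdash T:s$ | $\Gamma,x:T\vdash x:T$ |
| (weak) | $\Gamma\vdash t:T$, $\ \Gamma\vdash U:s$ | $\Gamma,x:U\vdash t:T$ |
| (prod) | $\Gamma\vdash U:s$, $\ \Gamma,x:U\vdash V:s'$ | $\Gamma\vdash (x:U)V:s'$ |
| (abs) | $\Gamma,x:U\vdash v:V$, $\ \Gamma\vdash(x:U)V:s$ | $\Gamma\vdash[x:U]v:(x:U)V$ |
| (app) | $\Gamma\vdash t:(x:U)V$, $\ \Gamma\vdash u:U$ | $\Gamma\vdash t\,u:V\{x\mapsto u\}$ |
| (conv) | $\Gamma\vdash t:T$, $\ \Gamma\vdash T':s$, $\ T\equiv T'$ | $\Gamma\vdash t:T'$ |
| (symb) | $\vdash\tau_g:s$, $\ \Gamma$ valid, $\ \Gamma\vdash u_i:U_i\gamma$ for all $i$ | $\Gamma\vdash g(\vec u):V\gamma$ |

In (symb), $g$ has sort $s$, $\tau_g=(\vec y:\vec U)V$ and $\gamma=\{\vec y\mapsto\vec u\}$. A symbol whose type is not typable occurs in no typable term, and we ignore it. We write $\sigma:\Gamma\to\Gamma'$ if $\Gamma'\vdash x\sigma:x\Gamma\sigma$ for all $x\in\mathrm{dom}\,\Gamma$.

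We use weakening, substitution, inversion, and correctness and uniqueness of types. Their proofs for Pure Type Systems [Ba92, §5.2] apply, with (symb) treated as an iterated (app). They only need $\equiv$ to be a congruence that is stable under substitution and injective on products.

**Definition 1 (Well-typed rule).** Let $l=f(\vec l)$, $\tau_f=(\vec x:\vec T)U$ and $\gamma_0=\{\vec x\mapsto\vec l\}$. The rule $l\to r$ is *well typed* if it comes with an environment $\Gamma_0$ and a substitution $\rho$ such that:

- **(S3)** $\Gamma_0\vdash r:U\gamma_0\rho$;
- **(S4)** if $l\sigma$ is typable in $\Gamma$, then $\sigma:\Gamma_0\to\Gamma$;
- **(S5)** if $l\sigma$ is typable, then $x\sigma\equiv x\rho\sigma$ for all $x$.

We keep these notations whenever we speak of a rule.

**Lemma 2 (Subject reduction).** If all rules are well typed, $\Gamma\vdash t:T$ and $t\to t'$, then $\Gamma\vdash t':T$.

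*Proof.* Use the usual induction on derivations, simultaneously for reduction in the term and in the environment. The new case is a step $l\sigma\to r\sigma$ at the conclusion $\Gamma\vdash l\sigma:U\gamma_0\sigma$ of (symb). By (S3), (S4) and substitution, $\Gamma\vdash r\sigma:U\gamma_0\rho\sigma$. By (S5) this type is convertible to $U\gamma_0\sigma$, which is typable, so (conv) applies. ∎

As in the pure calculus, a typable term is then exactly one of the following:

- a *kind*, of type $\Box$ and of the form $(\vec x:\vec T)\star$;
- a *predicate*, whose type is a kind;
- an *object*, whose type is a *type*, that is, a predicate of kind $\star$.

Conversion and well-typed substitution preserve these classes.

## 3 Conditions of strong normalization

### 3.1 Inductive types and constructors

A *constructor* of a constant predicate symbol $C$ is any symbol $c$, constant or defined, whose output is of the form $C(\vec v)$. We always write $\tau_c=(\vec y:\vec U)C(\vec v)$. An *inductive structure* consists of:

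- a quasi-ordering $\ge_{\mathcal C}$ on the constant predicate symbols, with well-founded strict part;
- for each $C$, a set $\mathrm{Ind}(C)$ of positions of predicate arguments;
- for each constructor $c$, a set $\mathrm{Acc}(c)$ of *accessible* argument positions.

An occurrence in a predicate or a kind is *visible* if it does not lie in an object. Signs are assigned from the root, which is positive. The sign is reversed on entering the domain of a product. It is kept on entering the codomain of a product, the domain or body of an abstraction, the function part of an application, or an argument of $C$ whose position is in $\mathrm{Ind}(C)$. Other occurrences have no sign.

**Definition 3 (Admissible structure).** The structure is *admissible* if, for every constructor $c$ of every $C$ and every $j\in\mathrm{Acc}(c)$:

- every predicate symbol visible in $U_j$ is a constant $D\le_{\mathcal C}C$, and its visible occurrences are positive if $D=_{\mathcal C}C$;
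- every predicate variable $Y$ free in $U_j$ is some $v_{\iota(Y)}$, and its visible occurrences are positive if $\iota(Y)\in\mathrm{Ind}(C)$.

Consider the types $U_j$ of the accessible arguments of the constructors of all symbols equivalent to $C$.

- $C$ is *primitive* if each of them is $E(\vec w)$, with $E=_{\mathcal C}C$, or with $E<_{\mathcal C}C$ and $E$ primitive.
- $C$ is *strictly positive* if each of them that mentions a symbol equivalent to $C$ is $(\vec z:\vec V)E(\vec w)$, with $E=_{\mathcal C}C$ and no such symbol in $\vec V$.

### 3.2 General Schema

Fix a set $SP$ of strictly positive symbols, closed under $=_{\mathcal C}$ (in [B01], all of them). Fix a quasi-ordering $\ge_{\mathcal F}$ on symbols with well-founded strict part. Each symbol has a *status*, the same for equivalent symbols. It is a sequence of multisets of argument positions whose declared types have the form $C(\vec v)$, with $C$ constant.

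Given a rule, we define the following relations on pairs $t:T$.

- $c(\vec u):T\rhd_1 u_j:V$ if $j\in\mathrm{Acc}(c)$, $T\rho=C(\vec v)\gamma\rho$ and $V\rho=U_j\gamma\rho$, where $\gamma=\{\vec y\mapsto\vec u\}$.
- $\rhd_2$ is $\rhd_1$ restricted to the case where $U_j$ has the form $(\vec z:\vec V)E(\vec w)$.
- For $C\notin SP$, $\ t:C(\vec v)>u:V$ means $t:C(\vec v)\rhd_1^+u:V$.
- For $C\in SP$, it means that $u=x\,\vec p$ with $x\in\mathrm{dom}\,\Gamma_0$, and $t:C(\vec v)\rhd_2^+x:W$, where $W\rho=x\Gamma_0=(\vec z:\vec V)D(\vec w)$ and $D=_{\mathcal C}C$.

Argument lists are compared lexicographically along the status, each component by the multiset extension of $>$.

The *computable closure* $\vdash_c$ of the rule is given by the typing rules, over environments that extend $\Gamma_0$ by variables not in $l$, with three changes.

- (ax) becomes $\Gamma_0\vdash_c\star:\Box$.
- A rule (acc) infers $\Gamma_0\vdash_c x:x\Gamma_0$ from $\Gamma_0\vdash_c x\Gamma_0:s$.
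- (symb) also requires $\Gamma_0\vdash_c\tau_g:s$, and either $g<_{\mathcal F}f$, or $g=_{\mathcal F}f$ and $\vec l:\vec T\gamma_0>\vec u:\vec U\gamma$.

In [B01], the first premise of (prod) is omitted, but it is derived inside any derivation of the second.

**Definition 4 (General Schema).** A rule satisfies the *General Schema* if:

- $\Gamma_0\vdash l\rho:U\gamma_0\rho$ and $\mathrm{dom}\,\rho\cap\mathrm{dom}\,\Gamma_0=\emptyset$;
- every $x\in\mathrm{dom}\,\Gamma_0$ satisfies $l_i:T_i\gamma_0\rhd_1^*x:x\Gamma_0$ for some $i$;
- $\Gamma_0\vdash_c r:U\gamma_0\rho$.

### 3.3 The conditions

Call $x_i$ *relevant* if it is a predicate variable free in $\vec T$ or $U$. A rule is:

- *safe* if $\gamma_0\rho$ maps the relevant variables injectively to predicate variables of $\Gamma_0$;
- *small* if every predicate variable $Y$ free in $r$ is some $l_{\kappa(Y)}$;
- *simple* if $\vec l$ contains no defined symbol and $l$ unifies with no other left-hand side.

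**Definition 5 (Strong normalization conditions).**

- **(A0)** The rules are well typed.
- **(A1)** $\to$ is confluent on all terms.
- **(A2)** There is an admissible inductive structure.
- **(A3)** There is a set $\mathcal P$, made of the primitive constants and some defined predicate symbols, whose rules have right-hand sides $[\vec z:\vec V]g(\vec u)\vec v$ with $g\in\mathcal P$. The rules of the other predicate symbols are small and simple.
- **(A4)** The defined symbols split into $\mathcal F_1$ and $\mathcal F_\omega$. Let $\Sigma$ consist of $\mathcal F_1$ and the constants.
  - (a, b) The rules of $\mathcal F_\omega$ satisfy the General Schema and are safe.
  - (c, d) Both sides of the rules of $\mathcal F_1$ are algebraic over $\Sigma$. The output of a symbol of $\mathcal F_1$ is $\star$, or $C(\vec v)$ with $C$ primitive.
  - (e) If $\mathcal F_\omega\ne\emptyset$, no rule of $\mathcal F_1$ has more occurrences of a variable on the right than on the left.
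  - (f) The rules of $\mathcal F_1$ terminate on every algebraic term over $\Sigma$ that has a typable instance.

**Theorem 6.** Under these conditions, $\to$ preserves typing and every typable term is strongly normalizing.

**Remark 7 (Comparison with [B01]).**

*A weaker hypothesis.* In [B01], (A3) also asks for a precedence on defined predicate symbols, and for each non-primitive class to be positive or recursive. We need neither. For $\mathcal P$, take the primitive constants and the symbols of the primitive classes.

*Two necessary repairs.* First, [B01] asks in (f) for termination on *typable* algebraic terms only. This is not enough. Take $N:\star$, $P:\star\Rightarrow\star$, $k:(A:\star)P(A)$, a symbol $f$ with two arguments of type $P(N\Rightarrow N)$ and output $N$, no accessible positions, and the rule
$$f(k(A),y)\to f(y,y).$$
No algebraic term is convertible to $N\Rightarrow N$, so typable algebraic terms are normal, and the other conditions hold. Yet $f(k(N\Rightarrow N),k(N\Rightarrow N))$ is typable and loops. Our (f) follows from the conclusion of the theorem, so it is the weakest possible repair.

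Second, [B01] does not constrain the symbols incomparable with $C$, although its proof treats them as excluded. With $C$ and $D$ incomparable, one could take $c:(D\Rightarrow D)\Rightarrow C$, $d:C\Rightarrow D$ and $p(d(c(x)))\to x$. Then $\omega\,d(c(\omega))$ loops, for $\omega=[y:D]p(y)y$. For a total $\ge_{\mathcal C}$ nothing changes.

*A restriction.* In [B01], the domain of a predicate-level abstraction inside $U_j$ is "neutral", hence exempt from the conditions on symbols and signs. We give it the sign of the abstraction. The later presentation [B05b] is stricter and gives it no sign. The difference disappears if the $U_j$ are $\beta$-normal and inductive arguments have kind $\star$. The restriction is also unnecessary if every defined predicate symbol is in $\mathcal P$ (Remark 21). **We do not prove the statement of [B01] for the remaining systems.**

The reason is that we interpret an abstraction on computable arguments only, so its domain must be interpreted. The proof in [B01] uses all typed arguments. But in case (abs)(b) of the correctness of the computable closure, it applies to them an induction hypothesis that is available only for computable ones.

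## 4 Correctness of the conditions

Preservation of typing is Lemma 2. Fix a typable term. Extend its environment in $\omega$ stages, adding at each stage a fresh variable of type $U$ for every type or kind $U$ typable so far (enlarge the set of variables if needed). Call the result $\Delta$.

A term is *typed* if it is typable in a finite part of $\Delta$. We write $u::U$ if $u$ has there a type convertible to $U$. Let $SN$ be the set of typed strongly normalizing terms. Recall that ${\to}\cup{\rhd}$ is well founded on strongly normalizing terms.

### 4.1 Reducibility candidates

**Definition 8 (Candidates).** A term is *canonical* if it is an abstraction or is headed by a constructor. The *candidates* are the sets
$$\langle X\rangle=\{t\in SN\mid \text{every canonical } t' \text{ with } t\to^*t' \text{ is in } X\},$$
where $X$ is any set of terms.

The following properties are immediate.

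- **(C1)** Candidates are closed under reduction.
- **(C2)** A typed term whose one-step reducts are in $\langle X\rangle$ is in $\langle X\rangle$, provided it is in $X$ or is not canonical. In particular, candidates contain the variables of $\Delta$.
- **(C3)** Candidates form a complete lattice with $\sup_iR_i=\langle\bigcup_iR_i\rangle$. A canonical term in $\sup_iR_i$ is in some $R_i$.

We next define sets $\mathcal V_U$ of *values*.

- $\mathcal V_U=\{\bullet\}$ if $U$ is a type.
- $\mathcal V_\star=\mathcal V_\Box$ is the set of candidates.
- $\mathcal V_{(x:U)K}$, for a kind $K$, is the set of *partial* functions from $(\text{terms}/{\equiv})\times\mathcal V_U$ to $\mathcal V_K$.

Conversion and well-typed substitution do not change $\mathcal V_U$. Functions are ordered by $\varphi\le\psi$ if $\mathrm{dom}\,\varphi\subseteq\mathrm{dom}\,\psi$ and $\varphi(a)\le\psi(a)$ on $\mathrm{dom}\,\varphi$. Each $\mathcal V_U$ has a least element $\bot$ and a greatest element $\top$.

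A function is applied to a pair $(u,S)$ through the class of $u$. By convention it returns $\bot$ outside its domain, so application is monotone in the function.

### 4.2 Interpretation schema

The terms generated by $h::=g(\vec u)\mid h\,u\mid[x:T]h$, with $g\in\mathcal P$, are closed under substitution and, by (A3), under reduction. A term convertible to one of them is *flat*. If $t$ is flat, so is $t\,u$. By confluence, no product is flat, and neither is $C(\vec t)$ for a non-primitive constant $C$.

A *valuation* $\eta$ for $\Gamma$ gives each $x\in\mathrm{dom}\,\Gamma$ a pair $\eta(x)$, made of a term $x\eta$ and a value in $\mathcal V_{x\Gamma}$. We write $t\eta$ for the result of substituting these terms in $t$.

Suppose that each predicate symbol $F$, of output $K$, has a partial function $I_F$ from tuples of pairs to $\mathcal V_K$, with the same conventions as above.

**Definition 9 (Interpretation).** For $t$ typable in $\Gamma$, or $t=\Box$, we define a value $[\![t]\!]_\eta$, and put $\lfloor t\rfloor_\eta=(t\eta,[\![t]\!]_\eta)$.

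The value is $\bullet$ if $t$ is an object, and $\top$ if $t$ is a predicate and $t\eta$ is flat. Otherwise:

- $[\![s]\!]_\eta=SN$, and $[\![X]\!]_\eta$ is the value of $X$ in $\eta$;
- $[\![F(\vec t)]\!]_\eta=I_F(\lfloor\vec t\rfloor_\eta)$ and $[\![t\,u]\!]_\eta=[\![t]\!]_\eta(\lfloor u\rfloor_\eta)$;
- $[\![\,[x:U]v\,]\!]_\eta$ is the function $a\mapsto[\![v]\!]_{\eta[x\mapsto a]}$, whose domain is $\mathrm{El}(U)_\eta$ up to conversion;
- $[\![(x:U)V]\!]_\eta=\langle X\rangle$, where $X$ consists of the non-abstractions and of the terms $[x:U']b$ such that $b\{x\mapsto u\}\in[\![V]\!]_{\eta[x\mapsto(u,S)]}$ for all $(u,S)\in\mathrm{El}(U)_\eta$.

Here
$$\mathrm{El}(U)_\eta=\{(u,S)\mid u::U\eta,\ u\in[\![U]\!]_\eta,\ S\in\mathrm{Val}(U)_\eta\}.$$
If $U$ is a type or a sort, $\mathrm{Val}(U)_\eta=\mathcal V_U$. For a kind $(x:U)K$, it is the set of $\varphi$ such that every $a\in\mathrm{El}(U)_\eta$ is in $\mathrm{dom}\,\varphi$ and $\varphi(a)\in\mathrm{Val}(K)_{\eta[x\mapsto a]}$. It always contains $\top$.

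We say that $t$ is *defined at* $\eta$ if this computation never applies a function outside its domain. Precisely:

- objects, sorts, variables, and predicates with $t\eta$ flat are defined;
- $F(\vec t)$ and $t\,u$ are defined if their immediate subterms are, and the function is applied inside its domain;
- a binder over $x:U$ is defined if $U$ is, and its body is defined at $\eta[x\mapsto a]$ for all $a\in\mathrm{El}(U)_\eta$.

For $\gamma:\Gamma\to\Gamma'$ and a valuation $\eta$ for $\Gamma'$, let $\gamma\eta$ be the valuation $x\mapsto\lfloor x\gamma\rfloor_\eta$.

**Lemma 10 (Substitution).**

(a) $[\![t]\!]_\eta$, $\mathrm{Val}(t)_\eta$ and the definedness of $t$ depend only on the class of $x\eta$ and on $[\![x]\!]_\eta$, for $x$ free in $t$.

(b) $[\![t\gamma]\!]_\eta=[\![t]\!]_{\gamma\eta}$, and likewise for $\mathrm{Val}$ and $\mathrm{El}$. If $t$ is defined at $\gamma\eta$, and $x\gamma$ is defined at $\eta$ for all $x$ free in $t$, then $t\gamma$ is defined at $\eta$.

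*Proof.* By induction on $t$. The clauses use the terms of $\eta$ only up to conversion. This gives (a), which also justifies the clause for abstractions. For (b), $(t\gamma)\eta=t(\gamma\eta)$, so both sides pass or fail the flatness test together. If they fail it, either $t$ is a variable and the claim holds by definition, or the same clause applies to both. ∎

**Lemma 11 (Application).** If $t\in[\![(x:U)V]\!]_\eta$, $a=(u,S)\in\mathrm{El}(U)_\eta$ and $t\,u$ is typed, then $t\,u\in[\![V]\!]_{\eta[x\mapsto a]}$.

*Proof.* By induction on $(t,u)$ for $\to$, using (C2). A step in $t$ or $u$ is covered by (C1), Lemma 10(a) and the induction hypothesis. Symbols have fixed arities, so the only other step is a $\beta$-step at the root, which is covered by the clause for products. ∎

### 4.3 Interpretation of constant predicate symbols

**Lemma 12 (Monotonicity).** Let $I\le I'$ be interpretations of the constants that are monotone in their inductive arguments. Let $\eta\le\eta'$ be valuations with the same terms. Suppose that all visible occurrences in $t$ of symbols and variables on which they differ are positive. Then $[\![t]\!]$, $\mathrm{Val}(t)$ and $\mathrm{El}(t)$ increase from $(I,\eta)$ to $(I',\eta')$. If these occurrences are all negative, they decrease.

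*Proof.* By induction on $t$. The flatness test is the same on both sides. A subterm with no sign contains no such occurrence, so it keeps its value. A product and its $\mathrm{Val}$ are antitone in $\mathrm{El}(U)$ and monotone in the codomain. An abstraction is monotone in $\mathrm{El}(U)$ and in its body. An application is monotone in its function, and $C(\vec t)$ is monotone in $I_C$ and in its inductive arguments. ∎

If $C$ is primitive, or its output is not $\star$, let $I_C$ be constantly $\top$. In the second case $C$ has no constructor.

The other constants are interpreted class by class, by induction on $>_{\mathcal C}$. Their interpretation is total and depends only on the values $\vec S$ of the arguments. Put $\Phi(I)_C(\vec S)=\langle X\rangle$, where $X$ contains every term except the terms $c(\vec u)$, with $c$ a constructor of $C$, such that
$$u_j\notin[\![U_j]\!]^I_\zeta\quad\text{for some } j\in\mathrm{Acc}(c).$$
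Here $\zeta$ maps $\vec y$ to $\vec u$, and gives each predicate variable $Y$ of $U_j$ the value $S_{\iota(Y)}$.

By admissibility, only the current class and smaller ones are consulted. By Lemma 12, $\Phi$ is a monotone operator on the families that are monotone in their inductive arguments. Hence the sequence $I^\alpha=\sup_{\beta<\alpha}\Phi(I^\beta)$ consists of such families and reaches a fixpoint, which we take for $I$.

For a type $T=(\vec z:\vec V)E(\vec w)$ with $E$ a non-primitive constant, let $[\![T]\!]^\alpha_\eta$ be computed like $[\![T]\!]_\eta$, but with $I_E^\alpha$ at the head $E$ only. Lemmas 10 and 11 hold for $[\![\cdot]\!]^\alpha$, with the same proofs.

**Lemma 13 (Constructors).** Let $\eta$ be a valuation for $\Gamma_c$ and $t=c(\vec y\eta)$.

(a) If $t\in[\![C(\vec v)]\!]_\eta$, then $y_j\eta\in[\![U_j]\!]_\eta$ for all $j\in\mathrm{Acc}(c)$. The converse holds if $t$ is typed and its one-step reducts are in $[\![C(\vec v)]\!]_\eta$.

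(b) Let $C$ be strictly positive and not primitive, $j\in\mathrm{Acc}(c)$, and $U_j=(\vec z:\vec V)E(\vec w)$ with $E=_{\mathcal C}C$. If $t\in[\![C(\vec v)]\!]^\alpha_\eta$, then $y_j\eta\in[\![U_j]\!]^\beta_\eta$ for some $\beta<\alpha$.

*Proof.* (a) If $C$ is primitive, all these types are flat and denote $SN$. Otherwise take $\vec S=[\![\vec v]\!]_\eta$. Since $v_{\iota(Y)}=Y$, Lemma 10(a) lets us replace $\zeta$ by $\eta$. The claim is then the fixpoint equation, together with (C2).

(b) By (C3), $t\in\Phi(I^\beta)_C(\vec S)$ for some $\beta<\alpha$. So $y_j\eta$ is in the interpretation of $U_j$ computed with $I^\beta$ throughout. Now replace $I^\beta$ by $I$ everywhere except at the head. This does not affect $\vec V$ or the non-inductive arguments of $E$. By Lemma 12 it can only increase the inductive arguments, in which $I^\beta_E$ is monotone. ∎

### 4.4 Interpretation of defined predicate symbols

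The symbols of $\mathcal P$ need no interpretation, since the terms they head are flat. Let $G$ be any other defined predicate symbol, and let $a_i=(t_i,S_i)$. We define $I_G(\vec a)$ only if $\vec t$ has normal forms $\vec n$ and $G(\vec n)$ is typed.

- If $G(\vec n)$ is normal, then $I_G(\vec a)=\top$.
- Otherwise $G(\vec n)=l\sigma$ for a unique rule, by simplicity. Let $\zeta$ be the valuation for $\Gamma_0$ with terms $x\sigma$, with value $S_{\kappa(Y)}$ for each predicate variable $Y$ of $r$, and $\top$ elsewhere. Then $I_G(\vec a)=[\![r]\!]_\zeta$, *provided that $r$ is defined at $\zeta$*.

A defined term stays defined, with the same value and the same $\mathrm{Val}$, when the functions $I_G$ are extended. These clauses are therefore monotone for inclusion of graphs. We take their least fixpoint, for all $G$ at once.

**Lemma 14 (Invariance).** If $t$ is typable in $\Gamma$ and defined at $\eta$, and $t\to t'$, then $t'$ is defined at $\eta$, with the same value, $\mathrm{Val}$ and $\mathrm{El}$. Hence convertible terms that are both defined at $\eta$ have the same value, $\mathrm{Val}$ and $\mathrm{El}$.

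*Proof.* By induction on $t$. If $t$ is an object or $t\eta$ is flat, the same holds for $t'$. A step in a proper subterm is covered by the induction hypothesis. Two cases remain.

- $t=([x:U]v)\,u$. The abstraction is not flat, since $t\eta$ is not. So $u$ is defined and $\lfloor u\rfloor_\eta$ is in the domain of the value of the abstraction. Hence $v$ is defined at $\eta[x\mapsto\lfloor u\rfloor_\eta]$, where its value is $[\![t]\!]_\eta$. Apply Lemma 10(b).
- $t=G(\vec l\sigma)$ and $t'=r\sigma$. Then $G\notin\mathcal P$, and the terms $\vec l\sigma\eta$ have normal forms. As $\vec l$ contains only constants, these are $\vec l\sigma'$, where $x\sigma'$ is the normal form of $x\sigma\eta$. So $[\![t]\!]_\eta=[\![r]\!]_\zeta$ with $r$ defined at $\zeta$. Each predicate variable $Y$ of $r$ satisfies $Y\sigma=l_{\kappa(Y)}\sigma$. Thus $Y\sigma$ is defined at $\eta$, and $\zeta$ agrees with $\sigma\eta$ on the variables of $r$, up to conversion. Apply (S4) and Lemma 10. ∎

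Safeness and smallness each designate an argument of $l$ for a predicate variable. We check that they designate the same one.

**Lemma 15 (Parameters).** Consider a small and simple rule of $\mathcal F_\omega$ such that $r$ has a normal form. If $x_i$ is relevant and $Y=l_i\rho$ is free in $r$, then $i=\kappa(Y)$.

*Proof.* The term $l$ is linear, by Lemma 22 below, which is purely syntactic. Suppose $i\neq\kappa=\kappa(Y)$. Then $l_i$ is a variable other than $Y$. Since $l_\kappa\rho=Y$, safeness shows that $x_\kappa$ is not relevant.

Let $\sigma$ be $\rho$ modified to send $Y$ to a fresh variable $Z$ of kind $T_\kappa\gamma_0\rho$. Then $l\sigma$ is $l\rho$ with its $\kappa$-th argument replaced by $Z$, so it is typable. By (S5), $Y=l_i\sigma\equiv l_i\rho\sigma=Z$, which is absurd. ∎

### 4.5 First-order symbols

**Lemma 16 (First-order symbols).** If $f\in\mathcal F_1$, $f(\vec t)$ is typable and $\vec t$ are strongly normalizing, then $f(\vec t)$ is strongly normalizing.

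*Proof.* The *aliens* of a term are its maximal subterms not headed by a symbol of $\Sigma$. Its *cap* is obtained by replacing them by variables, one for each convertibility class. We show that every typable $t$ with strongly normalizing aliens is strongly normalizing.

Normalizing the aliens of $t$ gives a typable instance of its cap, so the cap terminates by (f). A step $t\to t'$ is of one of two sorts.

- It lies in an alien. The multiset of aliens then decreases for $({\to}\cup{\rhd})^+$.
- It lies in the cap. By (c, d), $\mathrm{cap}(t)\to\mathrm{cap}(t')$, and every alien of $t'$ is an alien of $t$.

If no rule of $\mathcal F_1$ duplicates a variable, the pair (aliens, cap) decreases lexicographically, and we are done. Otherwise $\mathcal F_\omega=\emptyset$ by (e), and every symbol is in $\Sigma$. Write $u^\beta$ for the $\beta$-normal form of $u$, and $\to_R$ for rewriting.

Rewriting a typable $\beta$-normal term gives a $\beta$-normal term. Indeed, right-hand sides are algebraic, and a redex has type $\star$ or $C(\vec v)$, so it is never applied to an argument.

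*Claim: if $u$ is typable and strongly normalizing and $u\to_Ru'$, then $u^\beta\to_R^*u'^\beta$.* We use induction on $u$ for $\to$. The case where $u$ is $\beta$-normal has just been settled. Otherwise there are $v,v'$ with
$$u\to_\beta^+v\to_R^*v'\qquad\text{and}\qquad u'\to_\beta^*v'.$$
To see this, let $l\sigma$ be the contracted redex. If it contains a $\beta$-redex, $\beta$-normalize $\sigma$. If not, contract any $\beta$-redex of $u$ and rewrite the resulting instances of $l\sigma$. The induction hypothesis applies to each step from $v$ to $v'$, which proves the claim.

Now consider the pair $(\mathrm{cap}(t^\beta),\text{aliens of }t)$.

- A step in the cap of $t$ rewrites the first component.
- A $\beta$-step leaves the first component unchanged and decreases the second.
- A rewrite step in an alien decreases the second component, and gives $t^\beta\to_R^*t'^\beta$ by the claim. Each step of this sequence either rewrites the cap, or takes place strictly inside an alien and leaves the cap unchanged.

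So the pair decreases lexicographically. ∎

### 4.6 Reducibility ordering

A valuation $\eta$ for $\Gamma$ is *valid* if its terms form a substitution $\Gamma\to\Delta$, and $\eta(x)\in\mathrm{El}(x\Gamma)_\eta$ whenever $x\Gamma$ is defined at $\eta$. A judgment $\Gamma\vdash t:T$ *holds at* $\eta$ if $t$ and $T$ are defined at $\eta$ and $\lfloor t\rfloor_\eta\in\mathrm{El}(T)_\eta$.

**Definition 17 (Calls).** A *call* is a pair $(f,\eta)$ such that $\tau_f=(\vec x:\vec T)U$ is defined and $\eta$ is valid for $\Gamma_f$. It is *computable* if $\Gamma_f\vdash f(\vec x):U$ holds at $\eta$.

In a call, $\vec T$ and $U$ are defined at $\eta$ and $\eta(x_i)\in\mathrm{El}(T_i)_\eta$, by induction on $i$. An argument $t=x_i\eta$ with $T_i=C(\vec v)$ has a *measure*:

- $(0,\alpha)$, where $\alpha$ is least with $t\in[\![T_i]\!]^\alpha_\eta$, if $C$ is in $SP$ and not primitive;
- $(1,h)$, where $h$ is the ordinal height of $t$ for ${\to}\cup{\rhd}$, otherwise.

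Measures are ordered lexicographically, and reducing $t$ does not increase them. Calls are compared first by $>_{\mathcal F}$ and then, for equivalent symbols, by the measures of their arguments along the status. This ordering $\sqsupset$ is well founded.

Let $(f,\eta)$ be a call with $f\in\mathcal F_\omega$, such that $\vec x\eta=\vec l\sigma$ for some rule of $f$. Define a valuation $\eta_0$ for $\Gamma_0$, with terms $x\sigma$. A predicate variable $Y$ gets the value:

1. $[\![x_i]\!]_\eta$, if $Y=l_i\rho$ with $x_i$ relevant (by safeness, $i$ is unique);
2. failing that, $[\![x_{\kappa(Y)}]\!]_\eta$, if the rule is small and $Y$ is free in $r$;
3. $\top$ otherwise.

By (S5), $\gamma_0\rho\eta_0$ agrees with $\eta$ on the variables of $\vec T$ and $U$, up to conversion. The substitution $\gamma_0\rho$ sends these variables to objects or variables. So Lemma 10 gives:

$(*)$ $\ T_i\gamma_0\rho$ and $U\gamma_0\rho$ are defined at $\eta_0$, and have there the interpretations that $T_i$ and $U$ have at $\eta$.

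**Lemma 18 (Correctness of accessibility).**

(a) $\eta_0$ is valid for $\Gamma_0$.

(b) If $l_i\sigma$ has measure $(0,\alpha)$ and $l_i:T_i\gamma_0>x\,\vec p:V$, then $x\sigma\in[\![x\Gamma_0]\!]^\beta_{\eta_0}$ for some $\beta<\alpha$.

*Proof.* (a) The terms are well typed by (S4). We show that $u\sigma\in[\![V\rho]\!]_{\eta_0}$ for each pair $u:V$ on a $\rhd_1$-chain starting at $l_i:T_i\gamma_0$. For the first pair this is $(*)$.

Consider a step from $c(\vec u)$, with $\gamma=\{\vec y\mapsto\vec u\}$. Inverting the typing of $l\rho$ gives $\gamma\rho:\Gamma_c\to\Gamma_0$. By (S5), the terms of $\gamma\rho\eta_0$ are convertible to $\vec u\sigma$. Replace them by $\vec u\sigma$, and apply Lemmas 10 and 13(a). As $\rho$ fixes $x\Gamma_0$, we obtain $x\sigma\in[\![x\Gamma_0]\!]_{\eta_0}$ for all $x\in\mathrm{dom}\,\Gamma_0$.

It remains to check the values other than $\top$. Such a value is $[\![x_i]\!]_\eta$ for some $i$ with $l_i\rho=Y$. By $(*)$ it lies in $\mathrm{Val}(T_i\gamma_0\rho)_{\eta_0}$. Since $l\rho$ is typable, $T_i\gamma_0\rho\equiv Y\Gamma_0$. If $Y\Gamma_0$ is defined at $\eta_0$, Lemma 14 concludes.

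(b) Along the $\rhd_2$-chain, the head symbols of the types weakly decrease for $\ge_{\mathcal C}$, by admissibility. The last is equivalent to the first, so all are equivalent. Repeat the argument of (a) with Lemma 13(b). ∎

### 4.7 Computability of typable terms

**Lemma 19 (Soundness).**

(a) If all calls are computable, every judgment $\Gamma\vdash t:T$ holds at every valid valuation $\nu$.

(b) In the situation of Lemma 18, suppose that all calls below $(f,\eta)$ are computable. Then every judgment $\Gamma\vdash_ct:T$ holds at every valid $\nu$ extending $\eta_0$.

*Proof.* Both parts are proved by one induction on the derivation. The required typings in $\Delta$ follow by substitution. For objects and flat predicates, definedness and membership in $\mathrm{Val}$ are automatic.

**(ax), (weak).** Immediate.

**(var), (acc).** The premise shows that the type is defined, so validity applies.

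**(prod).** The domain $U$ is defined and $U\nu\in SN$. For $a\in\mathrm{El}(U)_\nu$, the valuation $\nu[x\mapsto a]$ is valid, so $V$ is defined there. Taking $a=(z,\top)$, with $z$ a variable of $\Delta$ of type $U\nu$, shows that $V\nu$ is strongly normalizing.

**(abs).** By the second premise, $(x:U)V$ is defined, so $U$ is defined, and $U\nu\in SN$. By the first, for all $a\in\mathrm{El}(U)_\nu$, the term $v$ is defined at $\nu[x\mapsto a]$ and $\lfloor v\rfloor\in\mathrm{El}(V)$ there. So the abstraction is defined, and its value is in $\mathrm{Val}((x:U)V)_\nu$.

Its term is strongly normalizing, by taking $a=(z,\top)$. The reducts of this term have the form $[x:U']b$ with $v\nu\to^*b$. By (C1), it therefore lies in $[\![(x:U)V]\!]_\nu$.

**(app).** We have $a=\lfloor u\rfloor_\nu\in\mathrm{El}(U)_\nu$, so $V$ is defined at $\nu[x\mapsto a]$. By Lemma 10, $V\{x\mapsto u\}$ is defined at $\nu$, with the same $\mathrm{El}$. Lemma 11 handles the term $(t\,u)\nu$. Its definedness and its value come from $[\![t]\!]_\nu\in\mathrm{Val}((x:U)V)_\nu$.

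**(conv).** Both types are defined, so Lemma 14 applies.

**(symb).** By the premises and Lemma 10, $(g,\gamma\nu)$ is a call. By Lemma 10 again, it suffices that this call is computable. This is assumed in (a), and also in (b) if $g<_{\mathcal F}f$.

Suppose now $g=_{\mathcal F}f$. We show $(f,\eta)\sqsupset(g,\gamma\nu)$ by comparing a pair $l_i:T_i\gamma_0$, where $T_i=C(\vec v)$, with a pair $u_m:U_m\gamma$. A variable of $\Gamma$ that occurs in $l$ belongs to $\Gamma_0$, so $\rho$ fixes it and $\nu$ agrees with $\eta_0$ on it. By $(*)$, equal pairs thus have equal measures. Assume that the first pair is greater.

If $C\notin SP$, then $u_m$ is a strict subterm of $l_i$. The same holds if $C$ is primitive, since $x\Gamma_0$ is then not a product. In both cases $l_i\sigma$ has a measure $(1,h)$, and $u_m\nu$ has a smaller one.

Otherwise $l_i\sigma$ has a measure $(0,\alpha)$, $u_m=x\,\vec p$ and $x\Gamma_0=(\vec z:\vec V)D(\vec w)$. By Lemma 18(b), $x\sigma\in[\![x\Gamma_0]\!]^\beta_\nu$ for some $\beta<\alpha$. Let $\delta=\{\vec z\mapsto\vec p\}$. Inverting the derivation of $u_m:U_m\gamma$ gives $U_m\gamma\equiv D(\vec w)\delta$. It also gives subderivations of $x\Gamma_0:s$ and of $p_k:V_k'$ with $V'_k\equiv V_k\delta$.

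By the induction hypothesis, $x\Gamma_0$, $V'_k$ and $p_k$ are defined, and $\lfloor p_k\rfloor_\nu\in\mathrm{El}(V'_k)_\nu$. By induction on $k$, with Lemmas 10 and 14, $V_k\delta$ is defined and $\lfloor p_k\rfloor_\nu\in\mathrm{El}(V_k\delta)_\nu$. Hence $D(\vec w)\delta$ is defined, and Lemma 11 gives
$$u_m\nu\in[\![D(\vec w)\delta]\!]^\beta_\nu .$$
By confluence, $U_m\gamma$ is also headed by $D$. Its arguments are defined and convertible to $\vec w\delta$, so they have the same values by Lemma 14. Thus $u_m\nu$ has measure at most $(0,\beta)$. ∎

**Lemma 20 (Computability of symbols).** Every call $(f,\eta)$ is computable.

*Proof.* Let $t=f(\vec x\eta)$.

*Case $f\in\mathcal F_1$.* Here $[\![U]\!]_\eta=SN$ and $\mathrm{Val}(U)_\eta=\mathcal V_U$, and $t\in SN$ by Lemma 16. It remains to see that $f(\vec x)$ is defined at $\eta$.

More generally, a typable algebraic term $p$ over $\Sigma$ is defined at every $\nu$ such that $p\nu\in SN$. We use induction on $p\nu$ for ${\to}\cup{\rhd}$. The arguments of $p$ are defined by the induction hypothesis, so we need only consider $p=G(\vec p)$ with $G$ a defined predicate symbol outside $\mathcal P$. In the notation of §4.4, $G(\vec n)$ is a reduct of $p\nu$, hence typed. If it equals $l\sigma$, then $r$ is algebraic over $\Sigma$ and $r\zeta$ is a strict reduct of $p\nu$. So $r$ is defined at $\zeta$, and $p$ is defined at $\nu$.

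*Case $f$ constant or in $\mathcal F_\omega$.* We use induction on $\sqsupset$, and then on $\vec x\eta$ for $\to$.

Reducing an argument gives a call that is smaller in this induction and has the same $\mathrm{El}(U)$. For a step $t=l\sigma\to r\sigma$, Lemmas 18(a) and 19(b), with $(*)$, show that $r$ is defined at $\eta_0$ and
$$\lfloor r\rfloor_{\eta_0}\in\mathrm{El}(U)_\eta .$$
So all one-step reducts of $t$ are in $[\![U]\!]_\eta$. Then so is $t$, by Lemma 13(a) if $f$ is a constructor, and by (C2) otherwise.

Definedness and membership in $\mathrm{Val}(U)_\eta$ are clear unless $f$ is a defined predicate symbol and $t$ is not flat. In that case there are three possibilities.

- Some argument is reducible. We conclude by the induction hypothesis and Lemma 10(a).
- The term $t$ is normal. Its value is then $\top$.
- We have $t=l\sigma$ with normal arguments. Since $r\sigma\in SN$, the term $r$ has a normal form. By Lemma 15, $\eta_0$ agrees on the variables of $r$ with the valuation $\zeta$ of §4.4. So $I_f(\lfloor\vec x\rfloor_\eta)$ is defined and equals $[\![r]\!]_{\eta_0}\in\mathrm{Val}(U)_\eta$. ∎

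**Proof of Theorem 6.** Let $\Gamma\vdash t:T$ be the judgment fixed at the start of this section. The valuation $\nu:x\mapsto(x,\top)$ is valid by (C2). By Lemmas 20 and 19(a), $t\in[\![T]\!]_\nu\subseteq SN$. ∎

**Remark 21 (Neutral domains).** Suppose that every defined predicate symbol is in $\mathcal P$. Then §4.4 provides no partial function. We may take only total functions as values, interpret $[x:U]v$ on all pairs, and declare every term defined. The domain of an abstraction is then never evaluated and can be treated as invisible in Definition 3. The proofs are otherwise unchanged.

### 4.8 Non-linear rules

The last lemma is only needed for predicate-level rules that are not left-linear. It adapts Klop's counterexample to an arbitrary simple rule.

**Lemma 22 (Linearity).** If $l\to r$ is simple and $r$ has a normal form $N$, then $l$ is linear.

*Proof.* Suppose that $y$ occurs several times in $l$. Write $l[M,\vec Q]$ for $l$ with $M$ at the first occurrence of $y$ and $\vec Q$ at the others. A single $Q$ stands for several copies. We work with untyped terms and omit domains. Let $h$ be a fresh variable, and call $h\,u$ an *$h$-term*. Put
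$$w=[e][x]\,h\;l[x,\,e\,e\,x].$$
A fixpoint combinator gives $A\equiv w\,w\,A$. Then $A\equiv A'$, where $A'=h\;l[A,A]$. Also $A\equiv E$, where $E=h\,(N\{y\mapsto A'\})$. So $E\equiv w\,w\,E$. We show that these two terms have no common reduct, contradicting (A1).

Every reduct of $E$ is $h\,N'$, where $N'$ is $N$ with $h$-terms at the occurrences of $y$. Indeed, a redex of $N'$ outside these $h$-terms would become a redex of $N$ on replacing them by $y$.

For $M$ equal to $E$ or to a fresh variable, define the *towers over $M$* by
$$Q::=w\,w\,M'\ \mid\ ([x]Q_x)\,M'\ \mid\ h\;l[M',\vec Q],$$
where $M\to^*M'$ and $Q_x$ is a tower over $x$.

No reduct of $M$ is a tower over $M$. This is clear for a variable. For $E$, we would have $N'=l[M',\vec Q]$. The first two forms of tower have a $\beta$-redex outside all $h$-terms, so each $Q_i$ would be an $h$-term, as $M'$ is. Then $N=l$, which is not normal.

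Consequently $l[M',\vec Q]$ is not an instance of $l$. Nor is it an instance of another left-hand side, since replacing $M'$ and $\vec Q$ by $y$ would make $l$ such an instance. The same argument shows that $w$ is normal. It follows that towers are closed under reduction. So every reduct of $w\,w\,E$ is a tower over $E$, and no reduct of $E$ is. ∎

## 5 Future directions of research

One case of the statement of [B01] is left open. It concerns systems that have non-primitive predicate-level rules and also use the exemption for domains of abstractions described in Remark 7. We know neither a proof nor a counterexample.

The General Schema is used only in §§4.6–4.7 and Lemma 15, and the interpretation is built without it. One could therefore try to replace it by a stronger criterion, such as dependency pairs [BGH19], while keeping the same interpretation.
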